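# Valid Inference on True Causal Effects When the Graph Is Unknown

Claude

*Autonomous unpublished manuscript*

## Abstract

Selective corrections for inference after causal discovery protect a parameter of the selected graph, which need not be the causal effect. We construct confidence sets for the true total effect. In a linear structural equation model, the treatment and its regression residual on all other variables have exactly one disturbance in common. A ratio of two cumulants therefore recovers the effect, whatever the graph. The resulting sets require one Lasso fit. They are uniformly valid without faithfulness, minimum edge strength or non-Gaussianity, and under an overlap condition they have length of order $n^{-1/2}$ whenever the treatment's own disturbance is non-Gaussian. The dimension $d$ may far exceed $n$. Sparsity is needed only around the treatment: in a well-conditioned model, its Markov blanket may have size $n^{1-a}/\log (dn)$ for any $a>0$. Lower bounds show that the length is rate-optimal and that the sparsity condition is nearly necessary. Under arbitrary nonlinear confounding, given a sufficiently accurate score estimator, root-$n$ inference remains possible for every regular disturbance law except the Gaussian and the log-gamma. For those two it is impossible in general.

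## 1 Introduction

A causal effect is computed from observational data by adjusting for some variables and not for others. The causal graph says which are which, and the graph is usually unknown. A common practice is to learn it and then report a confidence interval as if it had been given. Gradu, Zrnic, Wang and Jordan (2022) showed that this practice undercovers, and repaired it by randomizing the search. Their guarantee concerns the coefficient that the selected graph designates. It leaves open how to cover the effect itself.

The two targets already differ with two variables. Suppose they are joined by an edge of strength about $n^{-1/2}$. No algorithm can orient this edge reliably. If the truth is $X_1\to X_2$ and the algorithm selects $X_2\to X_1$, it reports that $X_1$ has no effect on $X_2$. This is correct for the selected graph and false for the system under study. Neither randomization nor data splitting addresses the error, and a large graph can contain many such edges.

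Formally, let $\theta$ be the total effect of $X_i$ on $X_j$. We want a set $\mathrm{CI}$ satisfying

$$\limsup_{n\to\infty}\ \sup_{\text{models}}\ \mathbb P\{\theta\notin \mathrm{CI}\}\le\alpha, \tag{1}$$

where the supremum includes weak edges and cancelling paths. We also want the set to be short. For Gaussian models these demands are incompatible (Robins et al., 2003).

We meet both demands away from the Gaussian case, and keep (1) everywhere, without estimating the graph. Let $Z$ be the residual from the linear regression of $X_i$ on *all* other variables: confounders, mediators, colliders and the outcome. The treatment is built from its own disturbance and those of its ancestors. The residual is built from the treatment's disturbance and those of its children. Only one disturbance occurs in both. For centered variables and a skewed treatment disturbance, this gives

$$\theta=\frac{\mathbb E[X_jX_iZ]}{\mathbb E[X_i^2Z]}. \tag{2}$$

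Thus the product $X_iZ$ is a valid instrument in every linear acyclic model with independent errors. Higher cumulants give versions of (2) that need no skewness and are insensitive to errors in $Z$ to any prescribed order. We obtain four results.

- **Uniform root-$n$ inference (Theorem 1).** A polynomial-time set satisfies (1) in high dimensions. Its length is $O_P(1/(\kappa\sqrt n))$, where $\kappa$ measures the non-Gaussianity of the treatment's disturbance.
- **Inference after any discovery algorithm (Theorem 2).** All true effects can be covered simultaneously at the cost of a factor $\sqrt{\log (dn)}$.
- **Nonlinear confounding (Theorem 3 and Proposition 3).** The construction extends to partially linear models, with exactly two exceptional families of disturbance laws.
- **Optimality (Theorem 4).** The rate $1/(\kappa\sqrt n)$ cannot be improved, and our sparsity condition is necessary up to a factor $n^a$, for arbitrarily small $a$.

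### 1.1 Related Work

Several methods target the true effect. Chang, Guo and Malinsky (2024) take a union over perturbed runs of the PC algorithm. Their coverage is pointwise under faithfulness, and their guarantee of oracle length uses a form of strong faithfulness, a condition that is often violated (Uhler et al., 2013). Strieder and Drton (2023) invert tests over all causal orderings in Gaussian models with equal variances. Wang, Kolar and Drton (2023) take a union over a confidence set of orderings. Zhao (2026) proves lower bounds on the length of uniformly valid intervals in Gaussian models with weak edges. Kugler, Henckel and Weichwald (2026) argue that pointwise consistency is too weak a standard for the field.

Non-Gaussian errors identify the graph (Shimizu et al., 2006). In high dimensions, Wang and Drton (2020) recover it under a quantitative faithfulness condition. In fixed dimension, independent component analysis gives root-$n$ estimates when at most one error is Gaussian, and Lee and Mesters (2024) give tests that remain valid near the Gaussian. For general mixing matrices, the polynomial-time inference of Auddy and Yuan (2023) needs about $d^2$ samples. We know of no earlier method that combines uniform validity for the true effect with root-$n$ length when $d\gg n$ and the graph is unknown.

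The closest idea is the ancestor regression of Schultheiss and Bühlmann (2023). They use the fact that $Z$ is independent of the non-descendants of $X_i$ to test ancestral relations. Our step is to place $X_i$ and $Z$ in the same cumulant, which isolates one disturbance and yields the size of the effect. We have not found (2) in the literature. Cumulant ratios and instruments built from higher moments go back to Geary (1942) and Lewbel (1997).

When the valid controls are *known*, Mackey, Syrgkanis and Zadik (2018) and Jin, Mackey and Syrgkanis (2025) use non-Gaussian treatment noise to obtain higher-order insensitivity to nuisance estimates. This passes the $\sqrt n/\log d$ sparsity barrier of Gaussian designs (Cai and Guo, 2017). We show that the same gain is available when the controls are unknown.

## 2 Problem Formulation and Preliminaries

We observe $2n$ independent copies of $X=(X_1,\dots,X_d)$. We write $\|\cdot\|_u$ for the $L^u$ norm, $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm, and $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell_1$ norms of vectors. Throughout, $\ell=\log(dn)$.

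### 2.1 Causal Preliminaries

We only model the position of each variable relative to the treatment.

**Definition 1 (Split model).** A *split model* for the treatment $X_i$ consists of a partition of the other indices into sets $A$ and $B$, either possibly empty, and structural equations

$$X_i=f(X_A)+\varepsilon,\qquad X_B=\theta_BX_i+g(X_A)+\eta,$$

where $X_A$, $\varepsilon$ and $\eta$ are independent and $\mathbb E\varepsilon=0$. The model is *linear* if $f$ and $g$ are linear.

**The partition is unknown.** Every linear model on a directed acyclic graph (DAG) with independent errors is a linear split model for each $i$. To see this, let $B$ be the descendants of $i$ and solve their equations in terms of $X_i$, $X_A$ and their own errors. The definition is broader, since the laws of $X_A$ and $\eta$ are unrestricted. For example, hidden confounding or feedback inside either block is allowed.

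### 2.2 Targets of Inference

Under $\mathrm{do}(X_i=x)$, the vector $X_A$ is unchanged and $X_B=\theta_Bx+g(X_A)+\eta$. The total effect of $X_i$ on $X_j$ is therefore the entry $\theta_j$ of $\theta_B$ if $j\in B$, and zero if $j\in A$. We denote it by $\theta$, or by $\theta^{(i\to j)}$ when the pair varies.

### 2.3 Statistical Validity

Let $\Sigma=\mathrm{Cov}(X)$ and $\Omega=\Sigma^{-1}$. The residual of $X_i$ on the other variables, scaled to have unit variance, is

$$Z=w^\top X,\qquad w=\Omega e_i/\sqrt{\Omega_{ii}} .$$

**Definition 2.** The class $\mathcal L_i(K,s)$ consists of the linear split models for $X_i$ in which $X$ is centered, $\Sigma$ is nonsingular, and

$$\max_k\Sigma_{kk}\le K,\qquad \|u^\top X\|_{\psi_2}\le K\|u^\top X\|_2\ \text{ for all }u,\qquad |w|_1\le s.$$

The first condition fixes units. The second holds in any linear DAG model with sub-Gaussian standardized errors. The third involves only the treatment's row of $\Omega$. If the Markov blanket of $i$ has $q$ members and $\lambda_{\min}(\Sigma)\ge1/K$, it holds with $s^2=K(q+1)$. The class contains Gaussian models, unfaithful models and models with arbitrarily weak edges. We seek (1) over this entire class.

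### 2.4 Confidence Sets for a Ratio

The denominator in (2) can vanish, so we invert a test, following Fieller (1954) and Anderson and Rubin (1949). Let $R$ be a random vector with mean $\mu$. Let $\hat\mu$ and $\hat C$ be the sample mean and covariance of $n$ independent copies. Given polynomials $N$ and $D$, put $F_t=N-tD$ and $\hat v(t)=\nabla F_t(\hat\mu)^\top\hat C\,\nabla F_t(\hat\mu)$, and define

$$\mathcal F(z)=\Big\{t\in\mathbb R:\ nF_t(\hat\mu)^2\le z^2\Big(\hat v(t)+\frac{1+t^2}{\log n}\Big)\Big\}. \tag{3}$$

This is a quadratic inequality in $t$. The term $(1+t^2)/\log n$ guards against a degenerate variance.

**Lemma 1.** *Fix $N$, $D$, a constant $M$ and a sequence $b_n=o(1/\log n)$. Suppose $\mathbb E|R|^4\le M$ and $\sqrt n\,|F_\theta(\mu)|\le b_n\sqrt{1+\theta^2}$. The following hold for large $n$, uniformly in $\theta$ and in the law of $R$.*

*(a) For fixed $z>0$, we have $\mathbb P\{\theta\notin\mathcal F(z)\}\le2(1-\Phi(z))+o(1)$.*

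*(b) For fixed $z,\zeta>0$ there is a constant $L$ such that, with probability at least $1-\zeta$,*

$$\sqrt n\,|D(\mu)|\ge L\quad\Longrightarrow\quad \sup_{t\in\mathcal F(z)}|t-\theta|\le\frac{L(1+|\theta|)}{\sqrt n\,|D(\mu)|}. \tag{4}$$

*(c) Suppose also that $\||R|\|_u\le Mu^r$ for a fixed $r$ and all $u\ge1$, and that $\ell\le n^{1/(12r+12)}$. Take $z=3\sqrt\ell$. With probability at least $1-Ce^{-4\ell}$, we have $\theta\in\mathcal F(z)$, and (4) holds with $L=C\sqrt\ell$.*

All proofs are in the appendices.

## 3 Inference in Linear Models

The joint cumulant of $Y_1,\dots,Y_k$ is

$$\mathrm{cum}(Y_1,\dots,Y_k)=\sum_{\mathcal Q}(-1)^{|\mathcal Q|-1}(|\mathcal Q|-1)!\prod_{I\in\mathcal Q}\mathbb E\prod_{l\in I}Y_l, \tag{5}$$

where $\mathcal Q$ ranges over partitions of $\{1,\dots,k\}$. It is multilinear, and it is additive over independent random vectors. We write $Y^{[m]}$ for $m$ repetitions of an argument. Let $\sigma^2=\mathrm{Var}(\varepsilon)$, and let $\kappa_k$ be the $k$th cumulant of $\varepsilon/\sigma$.

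**Lemma 2.** *In a split model, let $H=H_A+H_\varepsilon+H_\eta$, where the terms are functions of $X_A$, $\varepsilon$ and $\eta$ respectively. Put $Y_A=X_j$ if $j\in A$, and $Y_A=g_j(X_A)$ if $j\in B$. Let $p,m\ge1$, and suppose $X_i$, $X_j$ and $H$ have moments of order $p+m+1$. Then*

$$\mathrm{cum}(X_j-\theta X_i,X_i^{[p]},H^{[m]})=\mathrm{cum}(Y_A,f(X_A)^{[p]},H_A^{[m]}),$$

$$\mathrm{cum}(X_i^{[p+1]},H^{[m]})=\mathrm{cum}(\varepsilon^{[p+1]},H_\varepsilon^{[m]})+\mathrm{cum}(f(X_A)^{[p+1]},H_A^{[m]}).$$

Any $H$ with $H_A=0$ thus gives an estimating equation for $\theta$. The regression residual is such a variable, and it can be found without knowing $A$.

**Proposition 1 (Identification).** *In a centered linear split model with nonsingular covariance, $Z_A=0$ and $Z_\varepsilon=\varepsilon/(\sigma^2\sqrt{\Omega_{ii}})$. Hence, for every $m\ge1$ for which $X$ has moments of order $m+2$,*

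$$\mathrm{cum}(X_j,X_i,Z^{[m]})=\theta\,\mathrm{cum}(X_i,X_i,Z^{[m]}),\qquad \mathrm{cum}(X_i,X_i,Z^{[m]})=\frac{\sigma^2\kappa_{m+2}}{(\sigma^2\Omega_{ii})^{m/2}}.$$

Taking $m=1$ gives (2). Larger $m$ has a further benefit. If $Z$ is replaced by a linear combination $\hat Z$ at distance $\rho$ from it, Lemma 2 shows that the estimating equation is biased by only $O(\rho^m)$. A slowly converging regression is therefore enough. We use the square-root Lasso (Belloni, Chernozhukov and Wang, 2011).

> **Algorithm 1: CROSS-CUMULANT**
>
> **Input:** $2n$ observations, a pair $(i,j)$, a finite set of orders $\mathcal M$, a critical value $z$.
>
> 1. Let $\|\cdot\|_{\rm emp}$ be the root mean square over the first $n$ observations, and let $\lambda=\sqrt{\ell\log n/n}$. Compute $\hat\beta\in\arg\min_b\ \|X_i-b^\top X_{-i}\|_{\rm emp}+\lambda|b|_1$.
> 2. Set $\hat Z=(X_i-\hat\beta^\top X_{-i})/\|X_i-\hat\beta^\top X_{-i}\|_{\rm emp}$, or $\hat Z=0$ if the denominator vanishes.
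> 3. For each $m\in\mathcal M$, let $R$ list the monomials of degree at most $m+2$ in $(X_i,X_j,\hat Z)$. Use (5) to write $N=\mathrm{cum}(X_j,X_i,\hat Z^{[m]})$ and $D=\mathrm{cum}(X_i,X_i,\hat Z^{[m]})$ as polynomials in $\mathbb ER$. Form the set (3) from the last $n$ observations.
>
> **Output:** the intersection $\mathrm{CI}$ of these sets.

The algorithm does not use $K$ or $s$. Its output can be replaced by its convex hull without affecting any guarantee below.

**Lemma 3.** *Fix $K$ and $a\in(0,1)$, and suppose $s^2\ell\le n^{1-a}$. For large $n$ and every model in $\mathcal L_i(K,s)$, with probability at least $1-Ce^{-4\ell}$,*

$$\|\hat Z-Z\|_2\le\rho_n:=Cn^{-a/4}(\log n)^{1/4}.$$

*The norm is taken over a fresh observation.*

**Theorem 1.** *Fix $K$, $a\in(0,1)$, $\alpha\in(0,1)$ and a finite set $\mathcal M$ of integers larger than $2/a$. Let $d$ and $s$ vary with $n$ subject to*

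$$s^2\log(dn)\le n^{1-a}. \tag{6}$$

*Run Algorithm 1 with $z=\Phi^{-1}(1-\alpha/(2|\mathcal M|))$.*

*(a) Coverage holds uniformly:*

$$\limsup_{n\to\infty}\ \sup_{\mathcal L_i(K,s)}\mathbb P\{\theta\notin\mathrm{CI}\}\le\alpha .$$

*(b) Let $\kappa=\max_{m\in\mathcal M}|\kappa_{m+2}|$. For each $\zeta>0$ there is a constant $C$, independent of $n$, $d$ and $s$, with the following property. For large $n$, every model in $\mathcal L_i(K,s)$ with $\Omega_{ii}\le K$ and $\kappa\ge C/\sqrt n$ satisfies*

$$\mathbb P\Big\{\mathrm{CI}\subseteq\Big[\theta-\frac{C}{\kappa\sqrt n},\ \theta+\frac{C}{\kappa\sqrt n}\Big]\Big\}\ge1-\zeta .$$

The bound on $\Omega_{ii}$ is an overlap condition: the other variables must not predict the treatment almost perfectly. It is needed only for the length. All disturbances other than $\varepsilon$ may be Gaussian.

The proof uses the first step only through $\sqrt n\rho_n^m\log n\to0$. If a regression method attains the familiar sparse rate $\rho_n^2\asymp q\log d/n$, the kurtosis ($m=2$) already suffices when $q\log d=o(\sqrt n/\log n)$.

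Restricting attention to high orders does not exclude any non-Gaussian law in the class.

**Proposition 2.** *Fix $K$, $\delta>0$ and $m_0\ge1$. There are $m_1$ and $c>0$ such that $\max_{m_0\le m\le m_1}|\kappa_{m+2}|\ge c$ whenever $\|\varepsilon/\sigma\|_{\psi_2}\le K$ and $\varepsilon/\sigma$ is at Kolmogorov distance at least $\delta$ from $N(0,1)$.*

With $\mathcal M=\{m_0,\dots,m_1\}$ and $m_0>2/a$, a single procedure is thus valid over the whole class. Under overlap, it has root-$n$ length uniformly over all treatment disturbances at distance at least $\delta$ from the Gaussian.

We can now return to the setting of Gradu et al., in which the pairs of interest are themselves chosen from the data.

**Theorem 2.** *In the setting of Theorem 1, suppose the model lies in $\mathcal L_i(K,s)$ for every $i$, and that $\ell\le n^{1/(6\max\mathcal M+24)}$. Run Algorithm 1 for all pairs with $z=3\sqrt\ell$. For large $n$, with probability at least $1-C/n$, both of the following hold.*

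*(a) $\theta^{(i\to j)}\in\mathrm{CI}^{(i\to j)}$ for all $i\ne j$.*

*(b) For every $i$ with $\Omega_{ii}\le K$ and $\kappa^{(i)}\ge C\sqrt{\ell/n}$, and every $j\neq i$, the set $\mathrm{CI}^{(i\to j)}$ lies within $C\sqrt{\ell/n}/\kappa^{(i)}$ of $\theta^{(i\to j)}$. Here $\kappa^{(i)}$ is the value of $\kappa$ for treatment $i$.*

Consequently, let $\widehat G$ be the output of *any* discovery algorithm run on the same data, and let $\mathcal I_{\widehat G}$ be any set of pairs chosen from it. Then

$$\mathbb P\{\exists(i,j)\in\mathcal I_{\widehat G}:\ \theta^{(i\to j)}\notin\mathrm{CI}^{(i\to j)}\}\le C/n .$$

The search need not be randomized, and $\widehat G$ need not be correct.

## 4 Inference Under Nonlinear Confounding

Now let $f$ and $g$ be arbitrary. The linear residual need no longer be independent of $X_A$, but the conditional score can take its place. Suppose $\varepsilon$ and $\eta$ have positive, continuously differentiable densities $\pi$ and $\pi_\eta$. Put $\psi=-\pi'/\pi$ and $\psi_\eta=-\nabla\pi_\eta/\pi_\eta$. The density of $X_i$ given $X_{-i}$ is proportional to

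$$\pi(x_i-f(x_A))\,\pi_\eta(x_B-\theta_Bx_i-g(x_A)).$$

Its negative logarithmic derivative in $x_i$ is therefore

$$S=-\partial_i\log p(X_i\mid X_{-i})=\psi(\varepsilon)-\theta_B^\top\psi_\eta(\eta).$$

This variable is determined by the observed distribution, and it has the form in Lemma 2 with $S_A=0$. For every $p\ge1$,

$$\mathrm{cum}(X_j,X_i^{[p]},S,S)=\theta\,\Gamma_p,\qquad \mathrm{cum}(X_i^{[p+1]},S,S)=\Gamma_p:=\mathrm{cum}(\varepsilon^{[p+1]},\psi(\varepsilon),\psi(\varepsilon)). \tag{7}$$

Scores have been used for graph search by Rolland et al. (2022), and for debiased estimation with known controls by Klyne and Shah (2023).

Let $\hat S$ be an estimate of $S$ from the first $n$ observations, continuously differentiable in $x_i$. Expand the two observable cumulants in (7) by (5). For each monomial $h$ in $(X_i,X_j)$, make the replacements

$$\mathbb E[hS]\ \longmapsto\ \mathbb E[\partial_ih],\qquad \mathbb E[hS^2]\ \longmapsto\ \mathbb E[2\partial_i(h\hat S)-h\hat S^2]. \tag{8}$$

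This produces polynomials $N_p$ and $D_p$ in $\mathbb ER$, where $R$ lists the monomials of degree at most $p+3$ in $(X_i,X_j,\hat S,\partial_i\hat S)$. Let $\mathrm{CI}$ be the intersection of the sets (3) over $p$ in a fixed finite set $\mathcal M$. We compute them from the last $n$ observations, with $z$ as in Theorem 1.

**Theorem 3.** *Consider any sequence of families of split models with densities as above. Suppose that, with probability tending to one uniformly over the family:*

- *$X_i$, $X_j$, $S$, $\hat S$ and $\partial_i\hat S$ have $L^{4\max\mathcal M+12}$ norms at most $K$;*
- *$\|\hat S-S\|_4\le\rho_n$, where $\sqrt n\rho_n^2\log n\to0$.*

*Then $\mathrm{CI}$ satisfies (1). Moreover, let $\Gamma=\max_{p\in\mathcal M}|\Gamma_p|$. For each $\zeta>0$ there is $C$ such that, for large $n$ and whenever $\Gamma\ge C/\sqrt n$, the set lies within $C(1+|\theta|)/(\Gamma\sqrt n)$ of $\theta$ with probability at least $1-\zeta$.*

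The rate for $\hat S$ is an assumption, of the kind that is standard in debiased machine learning (Chernozhukov et al., 2018). What is new is that the analyst need not know which covariates are confounders and which are consequences of the treatment.

It remains to ask when some $\Gamma_p$ is nonzero. Call a law *log-gamma* if it is that of a nonconstant affine function of the logarithm of a gamma variable.

**Proposition 3.** *Suppose $\varepsilon$ has a positive, continuously differentiable density, that $\mathbb Ee^{c|\varepsilon|}<\infty$ for some $c>0$, and that $\mathbb E\psi(\varepsilon)^4<\infty$.*

*(a) If $\varepsilon$ is neither Gaussian nor log-gamma, then $\Gamma_p\ne0$ for some $p\ge1$.*

*(b) If $\varepsilon$ is Gaussian or log-gamma, there is a split model with this disturbance that has the same observed distribution as another split model with a different effect.*

In case (b), a set that is valid under both models contains both effects with probability at least $1-2\alpha$, so it cannot shrink. The exceptional examples are familiar from the bivariate theory of additive noise models (Hoyer et al., 2009; Zhang and Hyvärinen, 2009). Part (a) shows that, in the split model, additional variables create no further exceptions.

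## 5 Optimality

We now show that the dependence of Theorem 1 on $n$ and $\kappa$ is optimal, and that its dependence on $s$ is nearly so.

**Theorem 4.** *Let $\mathrm{CI}$ be any confidence set computed from $2n$ observations. Call it valid on a family if it covers $\theta$ with probability at least $1-\alpha$ in every member.*

*(a) Let $\pi$ be a positive, continuously differentiable density with mean zero, variance one and finite Fisher information $J$. There are two linear DAG models, each with one edge and with $\varepsilon/\sigma\sim\pi$, such that the following holds. If $\mathrm{CI}$ is valid on both, then in one of them*

$$\mathbb P\Big\{\mathrm{diam}(\mathrm{CI})\ge\min\Big(0.7,\ \frac1{8\sqrt{n(J-1)}}\Big)\Big\}\ge0.9-2\alpha .$$

*(b) There is an absolute constant $K$, and for each $m\ge1$ there are $c,\kappa_0>0$, such that the following holds for $0<\kappa\le\kappa_0$. If $\mathrm{CI}$ is valid on the models in $\mathcal L_i(K,3)$ with $\Omega_{ii}\le K$ and $\kappa_{m+2}=\kappa$, then in one of them its diameter is at least $c\min\{1,1/(\kappa\sqrt n)\}$ with probability at least $0.9-2\alpha$.*

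*(c) There is an absolute constant $c'>0$ such that the following holds. Let $q\ge1$ be an integer with $d-2\ge q^4$ and $n\le c'q\log(d-2)$. If $\mathrm{CI}$ is valid on the models in $\mathcal L_i(K,4\sqrt q)$ with $\Omega_{ii}\le K$ and $\kappa_{m+2}=\kappa_0$, then in one of them its diameter is at least $1$ with probability at least $1-2\alpha-o(1)$ as $d\to\infty$.*

With a known graph, least squares gives length of order $n^{-1/2}$ in the models of part (b). The worst-case price of not knowing the graph is therefore a factor of order $1/\kappa$, and under (6) it does not grow with $d$. Part (c) shows that (6) cannot be relaxed to allow $s^2\log d$ to be a large multiple of $n$.

## 6 Discussion

### 6.1 Scope of the Model

The split model requires the treatment to act linearly. It also excludes hidden confounding between $X_A$, $\varepsilon$ and $\eta$, and our guarantees do not extend to violations of these conditions. When $\varepsilon$ is Gaussian, non-Gaussianity elsewhere may still identify the effect. Our sets then remain valid, but they do not use this information.

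### 6.2 Efficiency

We have established rates and have not optimized constants. The constants deteriorate with the order of the cumulant and with $\Omega_{ii}$, so low orders are preferable whenever the regression is accurate enough. The coverage in Theorems 1 and 3 is uniform but asymptotic, and we report no simulations. The exact minimax constant remains open, as does the gap between (6) and Theorem 4(c).

## Appendix A. Confidence Sets for a Ratio: Proof of Lemma 1

Throughout the appendices, $c$ and $C$ denote positive constants that depend only on quantities declared fixed.

Put $\tau=1/\log n$ and $\bar F=F_\theta/\sqrt{1+\theta^2}$. The coefficients of $\bar F$ and the norm of $\mu$ are bounded. Let

$$W=\nabla\bar F(\mu)^\top(R-\mu),\qquad v=\mathrm{Var}(W),\qquad T=n^{-1/2}\sum_{k=1}^nW_k,$$

where $W_k$ is the value of $W$ at the $k$th observation. Both $v$ and $\mathbb E|W|^3$ are bounded.

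Let $\mathcal E$ be the event that all first and second sample moments of $R$ are within $n^{-1/3}$ of their expectations. Chebyshev's inequality gives $\mathbb P(\mathcal E^c)\le Cn^{-1/3}$. On $\mathcal E$, Taylor's theorem gives

$$\sqrt n\,\bar F(\hat\mu)=T+O(b_n+n^{-1/6}),\qquad \frac{\hat v(\theta)}{1+\theta^2}=v+O(n^{-1/3}).$$

Both errors are $o(\tau)$, while $\sqrt{v+\tau/2}-\sqrt{v+\tau/4}\ge c\tau$. Hence, on $\mathcal E$ and for large $n$,

$$\theta\notin\mathcal F(z)\quad\Longrightarrow\quad|T|>z\sqrt{v+\tau/4}. \tag{9}$$

This holds for each fixed $z>0$, and uniformly over $z\ge1$.

**Part (a).** If $v\ge\tau^2$, the Berry–Esseen theorem bounds the probability of the right side of (9) by $2(1-\Phi(z))+C\tau^{-3}n^{-1/2}$. If $v<\tau^2$, Chebyshev's inequality bounds it by $4\tau/z^2$.

**Part (b).** Suppose that $\mathcal E$ holds and $|\hat\mu-\mu|\le x/\sqrt n$. Then, for all $t$,

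$$\sqrt n\,|F_t(\hat\mu)-F_t(\mu)|\le Cx(1+|t|),\qquad\hat v(t)\le C(1+t^2).$$

Since $F_t(\mu)=F_\theta(\mu)-(t-\theta)D(\mu)$, every $t\in\mathcal F(z)$ satisfies

$$\sqrt n\,|D(\mu)|\,|t-\theta|\le C_1(1+x+z)(1+|\theta|+|t-\theta|).$$

This yields (4) with $L=2C_1(1+x+z)$. By Chebyshev's inequality, we may take $x=C/\sqrt\zeta$.

**Part (c).** Let $V$ be centered, with $\|V\|_u\le Cu^{2r}$ for all $u\ge1$. We claim that, with probability at least $1-3e^{-4\ell}$,

$$\Big|n^{-1/2}\sum_kV_k\Big|\le\sqrt{8\ell\,\mathrm{Var}(V)}+C\ell^{2r+1}/\sqrt n. \tag{10}$$

Markov's inequality with $u=5\ell$ gives a level $B=O(\ell^{2r})$ with $\mathbb P\{|V|>B\}\le e^{-5\ell}$. As $n\le e^\ell$, no observation exceeds $B$ except with probability $e^{-4\ell}$. Truncation at $B$ shifts the mean by at most $Ce^{-5\ell/2}$, by Cauchy–Schwarz, and does not increase the second moment. Bernstein's inequality for the truncated variables now proves (10).

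Our condition on $\ell$ makes the last term of (10) $o(n^{-1/3})$. Apply (10) to $W$ and to the centered entries of $R$ and $RR^\top$. With probability at least $1-Ce^{-4\ell}$, the event $\mathcal E$ holds, $|\hat\mu-\mu|\le C\sqrt{\ell/n}$, and

$$|T|\le\sqrt{8\ell v}+\sqrt{\ell\tau/4}\le3\sqrt\ell\,\sqrt{v+\tau/4}.$$

Coverage follows from (9). The argument of part (b) applies with $x=C\sqrt\ell$. ∎

## Appendix B. Linear Models: Proofs

### B.1 Proof of Lemma 2

Put $Y_\eta=\eta_j$ if $j\in B$, and $Y_\eta=0$ otherwise. Then

$$(X_j-\theta X_i,\ X_i,\ H)=(Y_A,\ f(X_A),\ H_A)+(0,\ \varepsilon,\ H_\varepsilon)+(Y_\eta,\ 0,\ H_\eta).$$

The three summands are independent. Each has the required moments because their sum does. Cumulants add over the summands, and a cumulant with a zero argument vanishes. The second and third summands therefore drop out of the first identity, and the third drops out of the second. ∎

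### B.2 Proof of Proposition 1

Every linear function of $X$ is a sum of linear functions of $X_A$, $\varepsilon$ and $\eta$, and these three parts are orthogonal. From the definition of $w$,

$$\mathrm{Cov}(Z,X_k)=\mathbf 1\{k=i\}/\sqrt{\Omega_{ii}}.$$

So $Z$ is uncorrelated with $X_A$. In particular, $\mathrm{Var}(Z_A)=\mathrm{Cov}(Z,Z_A)=0$. Also,

$$\mathrm{Cov}(Z,\varepsilon)=\mathrm{Cov}(Z,X_i-f(X_A))=1/\sqrt{\Omega_{ii}},$$

which determines $Z_\varepsilon$. Apply Lemma 2 with $p=1$. ∎

### B.3 Proof of Lemma 3

We use the matrix deviation inequality of Liaw et al. (2017). If $\mathbf A$ has $n$ independent, isotropic, $K$-sub-Gaussian rows and $\mathcal T$ is bounded and symmetric, then with probability at least $1-e^{-x^2}$,

$$\sup_{y\in\mathcal T}\big||\mathbf Ay|-\sqrt n|y|\big|\le CK^2\Big(\mathbb E\sup_{y\in\mathcal T}\xi^\top y+x\sup_{y\in\mathcal T}|y|\Big),\qquad\xi\sim N(0,I).$$

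Apply this to the whitened data with $\mathcal T=\{\Sigma^{1/2}u:|u|_1\le1\}$ and $x=2\sqrt\ell$. The Gaussian width is at most $C\sqrt{\log(2d)}$, so

$$\|u^\top X\|_2\le\|u^\top X\|_{\rm emp}+C|u|_1\sqrt{\ell/n}\quad\text{for all }u. \tag{11}$$

Since $1=\|Z\|_2\le s\sqrt K$, we have $s\ge K^{-1/2}$, and thus $\ell=o(n)$. Also, $\lambda s\le n^{-a/2}\sqrt{\log n}\to0$. The products $X_kZ$ for $k\ne i$ are centered and sub-exponential, as is $Z^2-1$. By Bernstein's inequality and a union bound, for large $n$,

$$\max_{k\ne i}|\langle X_k,Z\rangle_{\rm emp}|\le\lambda/4,\qquad\big|\|Z\|_{\rm emp}-1\big|\le\lambda\le1/2 .$$

These bounds and (11) hold together with probability at least $1-Ce^{-4\ell}$. We work on this event.

Write $X_i=\beta^\top X_{-i}+\sigma_*Z$, where $\sigma_*=\Omega_{ii}^{-1/2}$. Then $|\beta|_1/\sigma_*\le s$. Put $\Delta=(\beta-\hat\beta)/\sigma_*$ and $V=\Delta^\top X_{-i}$. Optimality of $\hat\beta$ gives

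$$\|Z+V\|_{\rm emp}+\lambda|\hat\beta|_1/\sigma_*\le\|Z\|_{\rm emp}+\lambda s .$$

On the other hand, Cauchy–Schwarz gives

$$\|Z+V\|_{\rm emp}\ge\frac{\langle Z+V,Z\rangle_{\rm emp}}{\|Z\|_{\rm emp}}\ge\|Z\|_{\rm emp}-\frac\lambda2|\Delta|_1 .$$

Thus $|\hat\beta|_1/\sigma_*\le s+|\Delta|_1/2$. The triangle inequality then gives $|\Delta|_1\le4s$. It follows that $\big|\|Z+V\|_{\rm emp}-1\big|\le C\lambda s$, and that

$$\|V\|_{\rm emp}^2=\|Z+V\|_{\rm emp}^2-\|Z\|_{\rm emp}^2-2\langle Z,V\rangle_{\rm emp}\le C\lambda s.$$

By (11), $\|V\|_2\le C\sqrt{\lambda s}$. Since $\hat Z=(Z+V)/\|Z+V\|_{\rm emp}$, we conclude that $\|\hat Z-Z\|_2\le C\sqrt{\lambda s}$. ∎

### B.4 Proofs of Theorems 1 and 2

Condition on the first half of the data, on the event of Lemma 3, and fix $m\in\mathcal M$. The variables $X_i$, $X_j$ and $\hat Z$ have bounded sub-Gaussian norms. Hence $R$ meets the moment conditions of Lemma 1, with $r=(m+2)/2$.

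**Bias.** Orthogonality of the three parts, together with $Z_A=0$, gives

$$\|\hat Z_A\|_2\le\rho_n,\qquad\|f(X_A)\|_2\le C,\qquad\|Y_A\|_2\le C(1+|\theta|).$$

These three variables are linear in $X$, so their $L^{m+2}$ norms obey the same bounds up to a constant. By (5) and Hölder's inequality, a cumulant of order $k$ is at most a constant times the product of the $L^k$ norms of its arguments. Lemma 2 therefore gives

$$|F_\theta(\mu)|=|\mathrm{cum}(Y_A,f(X_A),\hat Z_A^{[m]})|\le C(1+|\theta|)\rho_n^m .$$

Because $m>2/a$, we have $\sqrt n\rho_n^m\log n\to0$. Lemma 1(a) and a union bound over $\mathcal M$ prove Theorem 1(a).

**Denominator.** Suppose $\Omega_{ii}\le K$. The best linear predictor of $X_i$ from $X_{-i}$ is at least as accurate as $f(X_A)$, so $1/K\le1/\Omega_{ii}\le\sigma^2\le K$. Hence

$$|\theta|=|\mathrm{Cov}(X_j,\varepsilon)|/\sigma^2\le K.$$

Write $\hat Z_\varepsilon=\hat c\,\varepsilon/\sigma$. By Proposition 1, $|\hat c-(\sigma^2\Omega_{ii})^{-1/2}|\le\rho_n$, so $\hat c\ge1/(2K)$ for large $n$. The second identity of Lemma 2 gives

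$$|D(\mu)|\ge\sigma^2\hat c^{\,m}|\kappa_{m+2}|-C\rho_n^m\ge c|\kappa_{m+2}|-o(n^{-1/2}).$$

Choose $m$ to attain $\kappa$. When $\kappa\ge C/\sqrt n$, we get $|D(\mu)|\ge c\kappa/2$, and Lemma 1(b) proves Theorem 1(b).

For Theorem 2, use Lemma 1(c) in place of parts (a) and (b), noting that $12r+12=6m+24$. A union bound over pairs and orders gives a total failure probability of at most $Cd^2e^{-4\ell}\le C/n$. ∎

### B.5 Proof of Proposition 2

Suppose the claim fails. Then there are standardized $K$-sub-Gaussian laws $\nu_k$, each at distance at least $\delta$ from $N(0,1)$, whose cumulants of orders $m_0+2,\dots,m_0+2+k$ are at most $1/k$ in absolute value. A subsequence converges weakly, with all its moments, to a standardized sub-Gaussian law $\nu$.

All cumulants of $\nu$ of order at least $m_0+2$ vanish. Its characteristic function is entire, and therefore equals the exponential of a polynomial. By the theorem of Marcinkiewicz (1939), such a polynomial has degree at most two. So $\nu=N(0,1)$. Weak convergence to a continuous law implies convergence in Kolmogorov distance, which is a contradiction. ∎

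## Appendix C. Nonlinear Confounding: Proofs

### C.1 Proof of Theorem 3

Let $h$ be continuously differentiable in $x_i$, with $h$, $\partial_ih$ and $hS$ integrable. For almost every $x_{-i}$, the function $x_i\mapsto h(x)p(x_i\mid x_{-i})$ is integrable and has an integrable derivative. The derivative therefore integrates to zero, which gives

$$\mathbb E[hS]=\mathbb E[\partial_ih]. \tag{12}$$

Condition on the first half of the data, on the event in the theorem. By (12), the first replacement in (8) is exact. Applying (12) to $h\hat S$ shows that

$$\mathbb E[2\partial_i(h\hat S)-h\hat S^2]=\mathbb E[2h\hat SS-h\hat S^2]=\mathbb E[hS^2]-\mathbb E[h(\hat S-S)^2].$$

The error in the second replacement is thus at most $\|h\|_2\rho_n^2$.

Each product in (5) contains at most one factor involving $S^2$, and its other factors are bounded. By (7),

$$N_p(\mu)=\theta\Gamma_p+O(\rho_n^2),\qquad D_p(\mu)=\Gamma_p+O(\rho_n^2).$$

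Hence $|F_\theta(\mu)|\le C(1+|\theta|)\rho_n^2$. The moment assumption bounds $\mathbb E|R|^4$. Both conclusions now follow from parts (a) and (b) of Lemma 1, as in Appendix B.4. ∎

### C.2 Proof of Proposition 3

**Part (a).** Write $\psi$ for $\psi(\varepsilon)$, and let $M(t)=\mathbb Ee^{t\varepsilon}$. The functions $M(t)$, $\mathbb E[\psi e^{t\varepsilon}]$ and $\mathbb E[\psi^2e^{t\varepsilon}]$ are analytic on the strip $|\mathrm{Re}\,t|<c/2$. Integration by parts gives $\mathbb E[\psi e^{t\varepsilon}]=tM(t)$. For small real $t$, the variance of $\psi$ under the law tilted by $e^{t\varepsilon}$ is therefore

$$\mathbb E[\psi^2e^{t\varepsilon}]/M(t)-t^2 .$$

Its $k$th derivative at zero is $\mathrm{cum}(\varepsilon^{[k]},\psi,\psi)$.

Suppose $\Gamma_p=0$ for all $p\ge1$. Then this variance is an affine function $c_0+c_1t$, so

$$\mathbb E[\psi^2e^{t\varepsilon}]=(c_0+c_1t+t^2)M(t).$$

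The identity extends to the whole strip by analyticity. On the imaginary axis it is an equality of Fourier transforms, and it says that $\psi^2\pi=c_0\pi-c_1\pi'+\pi''$ as distributions. Thus $\pi$ is twice continuously differentiable. Since $\psi'=\psi^2-\pi''/\pi$, we obtain

$$\psi'=c_0+c_1\psi .$$

If $c_1=0$, then $\psi$ is affine and $\varepsilon$ is Gaussian. Otherwise $\pi(x)\propto\exp\{(c_0/c_1)x-c_2e^{c_1x}\}$. Integrability forces $c_0,c_2>0$, and then $c_2e^{c_1\varepsilon}$ is a gamma variable.

**Part (b).** For Gaussian $\varepsilon$, use the two models in Appendix D.1, whose distributions then coincide.

For the log-gamma case, let $G_1$ and $G_2$ be independent gamma variables with unit scale. Put $X_i=\log G_1$ and $X_j=\log(G_1/G_2)$. The equation $X_j=X_i-\log G_2$ defines a split model with effect $1$. We also have

$$X_i=-\log(1+e^{-X_j})+\log(G_1+G_2),$$

and $G_1+G_2$ is independent of $G_1/G_2$. This defines a split model with $j\in A$ and effect $0$. Varying the shape of $G_1$, rescaling $X_i$ and absorbing constants into $f$ covers every centered log-gamma law. ∎

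## Appendix D. Optimality: Proof of Theorem 4

We use the following observation. Suppose two laws of the data are within total variation distance $\delta$, and $\mathrm{CI}$ covers $\theta_0$ under one and $\theta_1$ under the other, each with probability at least $1-\alpha$. Then, under either law, it contains both values with probability at least $1-2\alpha-\delta$. Below, $\varphi$ denotes the standard normal density.

### D.1 Part (a)

Let $\xi_1\sim\pi$ and $\xi_2\sim\varphi$ be independent. For $0<\vartheta\le\pi/4$, where $\pi$ in this bound is the number, consider the two models

$$X_i=\xi_1,\qquad X_j=X_i\sin\vartheta+\xi_2\cos\vartheta;$$

$$X_j=\xi_2,\qquad X_i=X_j\sin\vartheta+\xi_1\cos\vartheta .$$

Any other variables are independent standard normals. The effects of $X_i$ on $X_j$ are $\sin\vartheta$ and $0$.

The first model is obtained from the second by rotating $(\xi_1,\xi_2)$ through the angle $\vartheta$. Let $p_\vartheta$ be the density of the rotated vector. For every $\vartheta$,

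$$\int(\partial_\vartheta\sqrt{p_\vartheta})^2=\tfrac14\mathbb E\big[\xi_2^2(\psi(\xi_1)-\xi_1)^2\big]=\frac{J-1}4 ,$$

because $\mathbb E[\xi_1\psi(\xi_1)]=1$. Hence $\|\sqrt{p_\vartheta}-\sqrt{p_0}\|_{L^2}\le\vartheta\sqrt{J-1}/2$.

Squared Hellinger distance is subadditive over independent observations. The total variation distance between the two samples is therefore at most $\vartheta\sqrt{2n(J-1)}/2$. Take

$$\vartheta=\min\Big\{\arctan 1,\ \frac1{5\sqrt{2n(J-1)}}\Big\}.$$

The distance is then at most $0.1$, and $\sin\vartheta\ge0.9\,\vartheta$. ∎

### D.2 Part (b)

Choose a smooth, compactly supported $h$ such that $\int x^kh\varphi=0$ for $0\le k\le m+1$ and $\int x^{m+2}h\varphi=1$. This is possible because the constraints are linearly independent. Choose $\kappa_0$ so that $\kappa_0\sup|h|\le1/2$.

For $\kappa\le\kappa_0$, the density $\pi_\kappa=\varphi(1+\kappa h)$ is standardized and has $\kappa_{m+2}=\kappa$. Its sub-Gaussian norm is bounded by an absolute constant. Moreover,

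$$J-1=\int\frac{\kappa^2h'^2}{1+\kappa h}\varphi\le C\kappa^2 .$$

Both models of part (a) have unit variances, $\Omega_{ii}=1/\cos^2\vartheta\le2$, and $|w|_1=(1+\sin\vartheta)/\cos\vartheta\le3$. The claim follows from part (a). ∎

### D.3 Part (c)

We hide a non-Gaussian confounder in a sparse direction, using a construction of the type in Diakonikolas, Kane and Stewart (2017). The construction uses the freedom that Definition 1 allows in the law of $X_A$.

Let $d'=d-2$. For a set $I\subseteq\{1,\dots,d'\}$ of size $q$, put $\gamma=q^{-1/2}\mathbf 1_I$. Let $U,\varepsilon\sim\pi_{\kappa_0}$, $\eta\sim N(0,1)$ and $\xi\sim N(0,I_{d'})$ be independent, and set

$$X_A=\gamma U+(I_{d'}-\gamma\gamma^\top)\xi,\qquad X_i=\gamma^\top X_A+\varepsilon=U+\varepsilon .$$

In model 0, let $X_j=U+\eta$, so the effect is $0$. In model 1, let $X_j=X_i-U+\eta=\varepsilon+\eta$, so the effect is $1$.

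Both models are linear images of independent sub-Gaussian variables, with all variances at most $2$. Their standardized residuals are $Z=\varepsilon$ and $Z=(2\varepsilon-X_j)/\sqrt2$ respectively. Thus $\Omega_{ii}\le2$ and $|w|_1\le4\sqrt q$.

Since $U$ and $\varepsilon$ are exchangeable, $Y=(X_i,X_j)$ has the same density $p(y)$ in both models. Let $Q$ be the law under which $Y$ has this density and $X_A\sim N(0,I_{d'})$ is independent of $Y$. Fix either model, and let $p(u,y)$ be its density of $(U,Y)$. The likelihood ratio of one observation with respect to $Q$ is

$$L_\gamma=L(\gamma^\top X_A,Y),\qquad L(u,y)=\frac{p(u,y)}{\varphi(u)p(y)}.$$

The densities $p(u,y)$ and $p(y)$ lie between $1/4$ and $9/4$ times their counterparts with Gaussian $U$ and $\varepsilon$. In that Gaussian case, $\mathbb E_QL_\gamma^2=1/(1-r^2)$, where $r<1$ is the multiple correlation of $U$ with $Y$. Hence $\mathbb E_QL_\gamma^2\le C_0$ for an absolute constant $C_0$.

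For each $y$, we have $\int L(u,y)\varphi(u)\,du=1$. Let $c_k(y)$ be the coefficients of $L(\cdot,y)$ in the orthonormal Hermite basis. For two sets $I$ and $I'$, put $t=\gamma^\top\gamma'=|I\cap I'|/q\in[0,1]$. Mehler's formula gives

$$\mathbb E_Q[L_\gamma L_{\gamma'}]=1+\sum_{k\ge1}t^k\,\mathbb Ec_k(Y)^2\le1+C_0t .$$

Now draw $I$ uniformly, and let $\bar P$ be the resulting mixture law of the $2n$ observations. The overlap of two independent draws is hypergeometric. Its moment generating function is at most that of a $\mathrm{Binomial}(q,q/d')$ variable (Hoeffding, 1963). Therefore

$$1+\chi^2(\bar P,Q^{2n})\le\mathbb Ee^{2nC_0|I\cap I'|/q}\le\exp\Big(\frac{q^2}{d'}e^{2nC_0/q}\Big).$$

Take $c'=1/(8C_0)$. Since $q^2\le\sqrt{d'}$, the right side is at most $\exp(d'^{-1/4})$, which tends to one.

The mixtures for models 0 and 1 are thus both within $o(1)$ of $Q^{2n}$ in total variation. Under either mixture, a valid set contains both $0$ and $1$ with probability at least $1-2\alpha-o(1)$. The same bound then holds for at least one choice of $I$. ∎
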